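# Finite imaginaries via a contracting automorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hrushovski's theorem, conjectured by Cluckers and Denef, that the finite imaginaries of $T_\infty^{(d)}$ are dominated by the residue field and the finite quotients of the value group. The only result used from the model theory of valued fields is Pas's quantifier elimination. We work in a field of algebraic Puiseux series, where the automorphism $t\mapsto t^{d+1}$ contracts the maximal ideal but is periodic on finite imaginaries. The proof applies to every residue field of characteristic $0$.

## 1. Introduction

Fix an integer $d\ge 1$ and put
$$G=\{a/b : a,b\in\mathbb Z,\ b>0,\ (b,d)=1\}\subseteq\mathbb Q .$$
As in [CD] and [H, §3], we use the Denef–Pas language. It has sorts $K$, $k$, $\Gamma$ for the valued field, the residue field and the ordered value group, together with a valuation $v$ and an angular component $\operatorname{ac}\colon K\to k$.

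Let $T$ be the theory of henselian valued fields with angular component, residue characteristic $0$, and value group elementarily equivalent to $(G,+,<)$. The theory $T_\infty^{(d)}$ is $T$ together with axioms saying that $k$ is pseudo-finite.

An *imaginary sort* is the quotient of a $\emptyset$-definable set by a $\emptyset$-definable equivalence relation. It is *finite* if it is finite in every model. The closures $\operatorname{dcl}$ and $\operatorname{acl}$ always include imaginaries.

**Theorem 1** (Hrushovski). *Every finite imaginary sort $S$ of $T_\infty^{(d)}$ is dominated by $k$ and the sorts $\Gamma/n\Gamma$. Precisely, for some $r,n\ge1$ there is a $\emptyset$-definable partial map*
$$k^r\times\Gamma/n\Gamma\longrightarrow S$$
*that is surjective in every model of $T_\infty^{(d)}$.*

### Previous work

Cluckers and Denef conjectured this in their work on orbital integrals [CD, §2]. Hrushovski's proof [H, §§2–3] is the simplest I know in the literature. It has two parts.

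* The first part reduces the problem to imaginaries of $(k,\Gamma)$. It uses definable types to construct a stationary set whose algebraic closure is a model. It relies on Pas's theorem, on algebraic boundedness of henselian fields, and on three lemmas about algebraically closed valued fields from [HK].
* The second part eliminates imaginaries in $(k,\Gamma)$. It combines elimination of imaginaries for the value group with the Chatzidakis–Hrushovski elimination for pseudo-finite fields, by means of twisted power sorts.

Later, Hils and Rideau-Kikuchi [HR], and then Rideau-Kikuchi and Vicaría [RV], proved weak elimination of all imaginaries for large classes of henselian fields. Those theorems are much deeper, and their conclusions involve further sorts built from definable modules.

### What is new

The contribution of this note is the proof, whose core is the three steps of §3. It uses no elimination of imaginaries, no definable or stationary types, and no theory of algebraically closed valued fields or of pseudo-finite fields. One explicit automorphism replaces them. The same argument gives the following stronger statement.

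**Theorem 2.** *In every model of $T$,*
$$\operatorname{acl}(k)=\operatorname{dcl}\Big(k\cup\bigcup_{n\ge1}\Gamma/n\Gamma\Big).$$
*Moreover, Theorem 1 holds for every theory containing $T$ in the same language.*

Some ingredients are borrowed. The reduction to series fields and the quantifier elimination in Lemma 3 appear in [CD, §2]. From [H] I take the plan of generating a model by lifts of residue and value data and then removing the lifts. I also take from [H] the observation that a ball on which all polynomials have constant leading term carries a single type. The automorphism itself is a standard example in the theory of valued difference fields.

## 2. Quantifier elimination

**Pas's theorem** [P, Theorem 4.1]. *In the theory of henselian valued fields of residue characteristic $0$ with angular component, every formula $\varphi(x,\xi,\gamma)$, with variables in $K$, $k$, $\Gamma$ respectively, is equivalent to a Boolean combination of formulas*
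$$\alpha(\operatorname{ac}P_1(x),\dots,\operatorname{ac}P_s(x),\xi)\qquad\text{and}\qquad\beta(vP_1(x),\dots,vP_s(x),\gamma).$$
*Here $P_i\in\mathbb Z[x]$, $\alpha$ is a formula of the field $k$, and $\beta$ is a formula of the ordered group $\Gamma$ with $\infty=v(0)$ adjoined.*

We record two immediate consequences.

**(P1)** Two models of $T$ with the same residue field $k$ satisfy the same sentences with parameters in $k$.

**(P2)** Let $F\subseteq K$ be a subfield, and let $X\subseteq K$ be definable over $F\cup k\cup\Gamma$. Then there are nonzero $P_1,\dots,P_s\in F[x]$ such that "$x\in X$" is a Boolean combination of field conditions on $(\operatorname{ac}P_i(x))_i$ and ordered group conditions on $(vP_i(x))_i$. These conditions may have parameters in $k$ and $\Gamma$ respectively.

We also need a standard fact about $G$. Note that $G/nG$ is finite, being a localization of the ring $\mathbb Z/n\mathbb Z$. Each coset of $nG$ is dense in $\mathbb Q$, since $G$ contains $(d+1)^{-j}$ for all $j$.

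**Lemma 3.** *Let $Y\subseteq G$ be definable with parameters in $(G,+,<)$. There is $n\ge1$ such that, for all sufficiently large $\gamma\in G$, whether $\gamma\in Y$ depends only on $\gamma+nG$.*

*Proof.* Call the conditions $\ell=0$, $\ell>0$ and $\ell\in nG$ *basic*, where $\ell$ is an integer linear form plus a constant from $G$. The lemma is clear for Boolean combinations of basic conditions. The negation of a basic condition is a finite disjunction of basic conditions. So it suffices to eliminate $\exists y$ from a conjunction of basic conditions.

Multiply the conditions, including their moduli, by positive integers so that $y$ occurs only as $\pm my$ for a single $m\geq 1$. Replace $my$ by $z$ and add the condition $z\in mG$. If $z$ occurs in an equation, solve for it and substitute. Otherwise let $n$ be a common multiple of the moduli, and split into finitely many cases $z\in a+nG$. In each case, replace $z$ by $a$ in the congruences. By density, the inequalities on $z$ have a solution in $a+nG$ exactly when each lower bound is less than each upper bound. ∎

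## 3. The proof in a field of Puiseux series

Let $k$ be any field of characteristic $0$, and let $C$ be a copy of $k$. Define
$$K=\Big\{x\in\bigcup_{(b,d)=1}C((t^{1/b})) \;:\; x\text{ is algebraic over }C(t)\Big\}.$$
Let $v$ be the $t$-adic valuation and $\mathfrak m$ its maximal ideal. Let $\operatorname{ac}(x)\in k$ be the leading coefficient of $x$.

The union above is a directed union of complete fields, so it is henselian. Hence so is its relatively algebraically closed subfield $K$. Thus $M=(K,k,G)$ is a model of $T$. We distinguish the constants $C\subseteq K$ from the residue sort $k$, because a constant need not be definable over $k$.

Since $d+1$ is a unit of the ring $G$, the map
$$\sigma\Big(\sum c_\gamma t^\gamma\Big)=\sum c_\gamma t^{(d+1)\gamma}$$
is an automorphism of the union. It maps $K$ onto $K$, because $C(t)$ is algebraic over $C(t^{d+1})$. So $\sigma$ is an automorphism of $M$. It fixes $C$ and $k$ pointwise and multiplies values by $d+1$.

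Fix a finite set $S$ of imaginaries of $M$ that is definable over $k$. We use two properties of $\sigma$.

* **Periodicity.** For each $n$, some positive power of $\sigma$ fixes $S$ and $G/nG$ pointwise. Indeed, $\sigma$ permutes these finite sets.
* **Contraction.** If $\tau$ is a positive power of $\sigma$, $c\in C$ and $x\in c+\mathfrak m$, then $\tau^j(x)\to c$ as $j\to\infty$.

**Proposition 4.** *Every $e\in S$ is definable over $k\cup\{\rho\}$, where $\rho=1+nG\in G/nG$ for some $n$.*

*Proof.* We first define $e$ over $C\cup\{t\}$. We then replace $t$ by $\rho$, and finally replace the constants by their residues.

**Step 1: $e$ is definable over $C\cup\{t\}$.**

The element $t^{1/b}$ is the only $b$-th root of $t$ with angular component $1$. So every finite sum $\sum c_\gamma t^\gamma$ is definable over $C\cup\{t\}$. An arbitrary $x\in K$ is a root of a nonzero polynomial over $C(t)$, and it is the root closest to a sufficiently long finite truncation of $x$. Hence every element of $K$, and therefore every imaginary of $M$, is definable over $C\cup\{t\}$.

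**Step 2: $e$ is definable over $C\cup\{\rho\}$ for some $\rho=1+nG$.**

Write $e=f(t)$, where $f$ is a partial function from $K$ to $S$ definable over $C$. Apply (P2) to $f^{-1}(e)$, which is definable over $C(t)$. Let $a_ix^{m_i}$ be the nonzero term of lowest degree in $P_i$. If $\operatorname{ac}(u)=1$ and $v(u)$ is large enough, then
$$\operatorname{ac}P_i(u)=\operatorname{ac}(a_i),\qquad vP_i(u)=v(a_i)+m_i\,v(u).$$
So there is a set $Y\subseteq G$, definable with parameters in the ordered group, such that for all these $u$,
$$f(u)=e\iff v(u)\in Y .$$

Take $n$ as in Lemma 3 and put $\rho=1+nG$. Let $\tau$ be a positive power of $\sigma$ fixing $e$ and $\rho$. The elements $u_j=\tau^j(t)$ satisfy
$$f(u_j)=e,\qquad \operatorname{ac}(u_j)=1,\qquad v(u_j)\in\rho,\qquad v(u_j)\to\infty .$$
Thus $Y$ contains arbitrarily large elements of the coset $\rho$. By the choice of $n$, it contains all sufficiently large elements of $\rho$. Therefore $e$ is the eventual value of $f(u)$ as $u\to0$ subject to $\operatorname{ac}(u)=1$ and $v(u)\in\rho$. This is a first-order definition of $e$ over $C\cup\{\rho\}$.

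**Step 3: $e$ is definable over $A=k\cup\{\rho\}$.**

The definition from Step 2 uses finitely many constants, and we remove them one at a time. It suffices to prove the following.

> Let $F\subseteq C$ be a subfield and let $c\in C$. If $e$ is definable over $A\cup F\cup\{c\}$, then $e$ is definable over $A\cup F$.

The ball $B=c+\mathfrak m$ is definable over the residue of $c$, hence over $A$.

Suppose first that $c$ is algebraic over $F$. All roots in $K$ of its minimal polynomial lie in $C$, since $C$ is relatively algebraically closed in $K$. So $c$ is the only root in $B$. Thus $c$, and with it $e$, is definable over $A\cup F$.

Now suppose that $c$ is transcendental over $F$. For every nonzero $P\in F[x]$, the value $P(c)$ is a nonzero constant, and $P(B)\subseteq P(c)+\mathfrak m$. So $vP$ and $\operatorname{ac}P$ are constant on $B$. By (P2),
$$\text{all points of $B$ satisfy the same formulas over $A\cup F$.}\tag{$*$}$$
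Write $e=g(c)$, where $g$ is a partial function from $K$ to $S$ definable over $A\cup F$. By $(*)$, $g$ is defined on all of $B$.

We claim that $g$ is constant near $c$. Apply (P2), with coefficient field $K$, to each of the finitely many fibres of $g$. Since $B$ is infinite, some $b\in B$ is a root of none of the resulting polynomials. Their valuations and angular components are constant near $b$, so $g$ is constant near $b$. But "$g$ is constant near $x$" is a formula over $A\cup F$. By $(*)$ it also holds at $c$.

Finally, let $\tau$ be a positive power of $\sigma$ fixing $\rho$ and each element of $S$. It fixes all the parameters of $g$. For any $x\in B$ we have $\tau^j(x)\to c$, so for large $j$,
$$g(x)=\tau^j\big(g(x)\big)=g\big(\tau^j(x)\big)=g(c)=e .$$
Hence $e$ is the unique value of $g$ on $B$. This defines $e$ over $A\cup F$. ∎

## 4. Passing to all models

*Proof of Theorems 1 and 2.* Let $M'$ be a model of $T$ with residue field $k$, and let $S$ be a finite $k$-definable set of imaginaries of $M'$. Build $M$ from $k$ as in §3. By (P1), the formula defining $S$ also defines a finite set in $M$. By Proposition 4, that set is covered by the images of finitely many $k$-definable partial maps, each from a sort $\Gamma/n\Gamma$. This is expressed by a sentence with parameters in $k$, so by (P1) the same formulas give maps covering $S$ in $M'$.

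It follows that $\operatorname{acl}(k)\subseteq\operatorname{dcl}(k\cup\bigcup_n\Gamma/n\Gamma)$ in $M'$. The reverse inclusion holds because each $\Gamma/n\Gamma$ is finite.

Now let $T'\supseteq T$ be a theory in the same language, for example $T_\infty^{(d)}$, and let $S$ be a finite imaginary sort of $T'$. We have shown that, in each model of $T'$, the sort $S$ is covered by the images of finitely many $\emptyset$-definable partial maps $k^r\times\Gamma/n\Gamma\to S$. We may assume that their formulas define partial maps in every model, by discarding arguments at which the value is not unique.

That a given finite family of such maps covers $S$ is a first-order sentence. By compactness, one finite family $f_1,\dots,f_l$ covers $S$ in all models of $T'$. After adding dummy variables and passing to a common multiple of the moduli, all the $f_i$ have the same $r$ and $n$. The elements $1,\dots,l$ of $k$ are distinct, so
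$$f(i,\xi,\rho)=f_i(\xi,\rho)\qquad(i=1,\dots,l)$$
is a $\emptyset$-definable partial map $k^{r+1}\times\Gamma/n\Gamma\to S$. It is surjective in every model of $T'$. ∎

## References

[CD] R. Cluckers and J. Denef, *Orbital integrals for linear groups*, J. Inst. Math. Jussieu 7 (2008); arXiv:math/0703704.

[H] E. Hrushovski, *On finite imaginaries*, arXiv:0902.0842 (2009).

[HK] E. Hrushovski and D. Kazhdan, *Integration in valued fields*, in: Algebraic Geometry and Number Theory, Progr. Math. 253, Birkhäuser, 2006, 261–405.

[HR] M. Hils and S. Rideau-Kikuchi, *Un principe d'Ax-Kochen-Ershov imaginaire*, arXiv:2109.12189.

[P] J. Pas, *Uniform $p$-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989), 137–172.

[RV] S. Rideau-Kikuchi and M. Vicaría, *Imaginaries in equicharacteristic zero henselian fields*, arXiv:2311.00657.
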